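\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf Short proofs of {\boldmath$L^1$}-regularity for\\[2mm]
Banach-Lie groups and diffeomorphism groups}\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
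\begin{abstract}\noindent
Gl\"{o}ckner proved that Banach-Lie groups are $L^1$-regular, as are the groups
$\Diff_c(M)$ and $\Diff_K(M)$ of a paracompact finite-dimensional manifold~$M$.
We give short proofs of both theorems, for all $L^p$ at once.
The first follows by applying the inverse function theorem to the logarithmic
derivative. For the second, we show that a Fr\'{e}chet-Lie group is
$L^1$-regular as soon as each integrable curve in its Lie algebra has an
evolution. Thus the dependence of a flow on its vector field need not be analysed.
\end{abstract}
{\footnotesize {\em Classification}: 22E65 (primary); 34A12, 58D05.\\[1mm]
{\em Key words}: Banach-Lie group, Fr\'{e}chet-Lie group, diffeomorphism group,
regularity, semiregularity, evolution, logarithmic derivative,
automatic continuity}\\[6mm]
{\bf Introduction and statement of the main results}\\[3mm]
In a regular Lie group in the sense of Milnor~\cite{Mil}, smooth curves in the
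Lie algebra can be integrated to curves in the group, with smooth dependence on
the data. Gl\"{o}ckner~\cite{MeR} extended this notion to measurable curves.
Let $G$ be a Lie group with neutral element~$e$ and Lie algebra $\cg=T_eG$,
and let $I:=[0,1]$. The \emph{evolution} of $\gamma\in L^1(I,\cg)$, if it
exists, is the absolutely continuous curve $\eta=\Evol(\gamma)$ in~$G$ with
\[
\eta'(t)=\gamma(t).\eta(t)\quad\mbox{almost everywhere},\qquad \eta(0)=e.
\]
One calls $G$ \emph{$L^p$-semiregular} if every $\gamma\in L^p(I,\cg)$ has an
evolution, and \emph{$L^p$-regular} if, in addition,
\[
\Evol\colon L^p(I,\cg)\to AC_{L^p}(I,G)
\]
is smooth.\footnote{We use right evolutions because they correspond to flows.
The left evolution used in~\cite{MeR} is $\Evol(-\gamma)^{-1}$, so the two
conventions give equivalent statements.}
We reprove the two results which \cite{MeR} singles out as its main ones.
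The first is Theorem~C there, in the sharper form of
\cite[Proposition~6.4]{MeR}; the second is Theorem~B there.\\[4mm]
{\bf Theorem A.}
\emph{Let $G$ be a Banach-Lie group and $p\in[1,\infty]$. Then $\Evol$ is a
$C^\infty$-diffeomorphism from $L^p(I,\cg)$ onto the Lie subgroup}
\[
AC_{L^p}(I,G)_*:=\{\eta\in AC_{L^p}(I,G)\colon \eta(0)=e\}.
\]
\emph{In particular, $G$ is $L^p$-regular. If $G$ is real or complex analytic,
then so is $\Evol$.}\\[4mm]
{\bf Theorem B.}
\emph{Let $M$ be a paracompact finite-dimensional smooth manifold and $K\sub M$
be compact. Then the group $\Diff_K(M)$ of diffeomorphisms fixing each point
outside~$K$ and the group $\Diff_c(M)$ of all compactly supported
diffeomorphisms are $L^p$-regular, for every $p\in[1,\infty]$.}\\[4mm]
The proof of Theorem~B rests on a general principle.\\[4mm]
{\bf Theorem C.}
\emph{Every $L^1$-semiregular Fr\'{e}chet-Lie group is $L^p$-regular,
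for every $p\in[1,\infty]$.}\\[4mm]
Let us compare with the known proofs. In~\cite{MeR}, the evolution of a small
curve~$\gamma$ is obtained from a fixed point theorem in which~$\gamma$ is a
parameter. For Theorem~A, further results are then needed to pass from $C(I,G)$
to $AC_{L^p}(I,G)$, from local to global regularity, and from smoothness to
analyticity \cite[5.20, 5.25, 5.26, 5.37]{MeR}. These steps disappear if one
starts from the inverse of $\Evol$, which is given by an explicit formula.
The use of the inverse function theorem to solve differential equations is
classical (see Robbin~\cite{Rob}). So is the logarithmic derivative as a map on
the group of $C^1$-paths; see \cite[\S1.13]{DaK} and \cite[\S6.3]{GaN}, where
the $C^0$-regularity of Banach-Lie groups is treated.
Our proof carries these ideas over to~$L^p$.\\[2.3mm]
The proof of Theorem~B in \cite[\S\S9--11]{MeR} establishes smooth dependence
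on~$\gamma$ in each chart of~$M$. It then assembles the pieces by means of
exponential laws, smooth maps between locally convex direct sums, and weak direct
products. Later, Gl\"{o}ckner showed that a semiregular group is regular once
$\Evol$ is continuous at~$0$ \cite[Theorem~E]{ANA}, building on \cite{SEM} and
\cite{Ha1}. Gl\"{o}ckner and Suri~\cite{GaS} used a scale of Banach manifolds to
treat strong ILB-Lie groups, which covers $\Diff(M)$ for compact~$M$
(see also \cite{Nik} and~\cite{Pin} for related settings).
In our proof, even the continuity comes for free: for $\Diff_K(M)$, we only need
the short-time flow of one fixed time-dependent vector field.
A partition of unity then gives the result for $\Diff_c(M)$, whether or not $M$
is $\sigma$-compact.\\[2.3mm]
Theorem~C is the $L^1$-analogue of Hanusch's theorem on $C^k$-semiregular
Fr\'{e}chet-Lie groups \cite[Corollary~D]{Ha2}, and the device of joining a fast
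null sequence of curves into a single curve is borrowed from that work.
It is particularly simple for~$L^1$, since rescaling preserves the
$L^1$-seminorms and the pieces need not match at their endpoints.
We have not seen the $L^1$-version in the literature.\\[3mm]
{\bf Structure of the article.}
Section~\ref{prel} describes the setting. Theorems~A, C and~B are proved in
Sections~\ref{secban}, \ref{secfre} and~\ref{secdif}, respectively.
From~\cite{MeR}, we take only the definitions of the spaces and Lie groups which
occur in the statements. The known auxiliary results we need
(Lemmas~\ref{supp} and~\ref{super}, and Proposition~\ref{boot}) are proved here.

\section{Preliminaries and notation}\label{prel}
We use Bastiani's calculus (see~\cite{GaN}). Thus a continuous map~$g$ is
$C^{k+1}$ if its directional derivatives $dg(x;h)$ exist and $dg$ is~$C^k$.
Between Banach spaces, the smooth maps are the usual ones. If $g$ is smooth, then
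so is $u\mapsto g\circ u$ between spaces of continuous curves, and its derivative
is computed pointwise. The letter~$J$ denotes a non-degenerate compact subinterval
of~$I$, and $M$ is as in Theorem~B, with a fixed Riemannian metric.

\begin{numba}
Let $\cX_K(M)$ be the separable Fr\'{e}chet space of smooth vector fields
vanishing outside the compact set~$K$, and $\cX_c(M)$ be the locally convex direct
limit of these spaces. Thus a seminorm on $\cX_c(M)$ is continuous if it is so on
each $\cX_K(M)$. Call a locally convex space~$E$ \emph{admissible} if it is a
finite product of Fr\'{e}chet spaces and copies of $\cX_c(M)$.
The space $L^p(J,E)$ consists of the Borel maps $\gamma\colon J\to E$ with
separable image, modulo null sets, for which
\[
\|\gamma\|_{p,q}:=\|q\circ\gamma\|_{L^p}<\infty
\]
for all continuous seminorms~$q$ on~$E$. The seminorms $\|\cdot\|_{p,q}$ define
its topology.
\end{numba}
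By the next lemma (cf.\ \cite[Lemma~1.41]{MeR}), all of our integrals are Bochner
integrals in separable Fr\'{e}chet spaces.

\begin{la}\label{supp}
Each $\gamma\in L^1(J,\cX_c(M))$ takes its values in some $\cX_K(M)$,
after a change on a null set.
\end{la}
\begin{proof}
Let $m(x):=\int_J|\gamma(t)(x)|\,dt$ and let $K$ be the closure of $\{m>0\}$.
If $K$ were not compact, we could find points~$x_n$ with $m(x_n)>0$ which leave
every compact set, as $M$ is metrizable. Then $q(X):=\sum_n|X(x_n)|/m(x_n)$ would
be a continuous seminorm with $\|\gamma\|_{1,q}=\infty$. So $K$ is compact.
Since $\gamma(J)$ is separable, all $\gamma(t)$ vanish outside a union~$M_0$ of
countably many components of~$M$. For almost all~$t$, the field $\gamma(t)$
vanishes on a fixed countable dense subset of $M_0\setminus K$, and hence
outside~$K$.
\end{proof}

We write $f(u,\gamma)$ for the curve $t\mapsto f(u(t),\gamma(t))$.
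The following lemma corresponds to \cite[Proposition~2.3]{MeR}.

\begin{la}\label{super}
Let $E,F,H$ be admissible, $V\sub E$ be open and $f\colon V\times F\to H$ be
smooth and linear in the second variable. Then
\[
f_*\colon C(J,V)\times L^p(J,F)\to L^p(J,H),\quad (u,\gamma)\mapsto f(u,\gamma)
\]
is smooth, for each $p\in[1,\infty]$.
\end{la}
\begin{proof}
Both $u$ and $\gamma$ take values in second countable spaces, so $f(u,\gamma)$ is
Borel with separable image. Let $q$ be a continuous seminorm on~$H$.
By compactness of $u(J)$ and homogeneity, there are continuous seminorms on $E$
and~$F$, both written~$r$, such that $u(J)+\{r<1\}\sub V$ and
\[
q\big(d_1^kf(x,v;h,\ldots,h)\big)\leq r(h)^k\,r(v)\qquad (k=0,1,2)
\]
for all $x\in u(J)+\{r<1\}$, $h\in E$ and $v\in F$. Hence $f(u,\gamma)$ is~$L^p$.
If $\|h\|_{\infty,r}<1$ and $\Delta:=f(u+h,\gamma+\beta)-f(u,\gamma)$,
then Taylor's formula gives
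\begin{align*}
\|\Delta\|_{p,q}&\leq\|\beta\|_{p,r}+\|h\|_{\infty,r}\|\gamma\|_{p,r},\\
\|\Delta-d_1f(u,\gamma;h)-f(u,\beta)\|_{p,q}
&\leq\|h\|_{\infty,r}\|\beta\|_{p,r}+\|h\|_{\infty,r}^2\|\gamma\|_{p,r}.
\end{align*}
So $f_*$ is continuous and $df_*=g_*$, where
$g((x,h),(v,w)):=d_1f(x,v;h)+f(x,w)$.
As $g$ is smooth and linear in $(v,w)$, the lemma follows by induction.
\end{proof}

\begin{numba}
The space $AC_{L^p}(J,E)$ consists of the curves $u(t)=u(t_0)+\int_{t_0}^tu'$ with
$u'\in L^p(J,E)$. It is topologized as $E\times L^p(J,E)$, via
$u\mapsto(u(t_0),u')$. For smooth~$g$, we have the chain rule
\[
g(u(t))=g(u(t_0))+\int_{t_0}^t dg(u;u').
\]
Indeed, it holds for $C^1$-curves, which are dense in $AC_{L^1}$, and both sides
are continuous in~$u$ by Lemma~\ref{super}. By the same lemma,
$u\mapsto g\circ u$ is smooth on $AC_{L^p}$. In particular, $AC_{L^p}$-curves in
manifolds can be defined using charts.
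\end{numba}

\begin{numba}\label{setting}
Let $G$ be a Lie group modelled on an admissible space. We identify an open
identity neighbourhood~$U$ with an open $0$-neighbourhood in~$\cg$, by a chart
which takes $e$ to~$0$ and has differential $\id_\cg$ there. The Lie groups
$C(I,G)$ and $AC_{L^p}(I,G)$ carry the pointwise operations, and have the open
sets $C(I,U)\sub C(I,\cg)$ and $AC_{L^p}(I,U)\sub AC_{L^p}(I,\cg)$ as charts at the
identity \cite[\S4]{MeR}. Translation of tangent vectors gives smooth maps
\[
\rho,\lambda\colon U\times\cg\to\cg,\qquad \rho(x,v):=v.x,\quad \lambda(x,v):=x.v.
\]
They are linear in~$v$, and $\rho(0,v)=v$.

The \emph{logarithmic derivative} of $\eta\in AC_{L^p}(J,G)$ is
$\delta\eta:=\eta'.\eta^{-1}$. Lemma~\ref{super}, applied in charts on
subintervals, shows that $\delta\eta\in L^p(J,\cg)$ and that
$\beta\mapsto\Ad(\eta)\beta$ is a topological automorphism of $L^p(J,\cg)$.
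The product rule reads
\begin{equation}\label{cocycle}
\delta(\eta\zeta)=\delta\eta+\Ad(\eta)\,\delta\zeta .
\end{equation}
Let $\gamma\in L^1(J,\cg)$ and $t_0\in J$. A continuous curve $u\colon J\to U$ is
absolutely continuous with $\delta u=\gamma$ if and only if
\begin{equation}\label{inteq}
u(t)=u(t_0)+\int_{t_0}^t\rho(u,\gamma)\qquad\mbox{for all $t\in J$.}
\end{equation}
\end{numba}

\begin{la}\label{glue}
A curve $\gamma\in L^p(I,\cg)$ has at most one evolution. If $\delta\eta=\gamma$
has an absolutely continuous solution on a neighbourhood of each $t_0\in I$,
then $\Evol(\gamma)$ exists and lies in $AC_{L^p}(I,G)$.
\end{la}
\begin{proof}
Let $\eta$ be a solution on an interval. By (\ref{cocycle}), $\eta\zeta$ is another
one if and only if $\delta\zeta=0$, that is, $\zeta$ is constant. This gives
uniqueness. For existence, divide~$I$ into finitely many intervals carrying
solutions, and translate these on the right so that the first starts at~$e$ and
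consecutive ones match. Locally, the resulting curve is a right translate of a
solution of~(\ref{inteq}), and $\rho(u,\gamma)$ is~$L^p$.
\end{proof}

\section{{\boldmath$L^p$}-regularity of Banach-Lie groups}\label{secban}
Recall the inverse function theorem: a smooth (resp., analytic) map between Banach
manifolds whose differential at a point is invertible is a local smooth
(resp., analytic) diffeomorphism at that point.\medskip

\begin{proof}[Proof of Theorem A]
We show that
\[
\delta\colon AC_{L^p}(I,G)_*\to L^p(I,\cg)
\]
is a bijective local diffeomorphism. Its inverse is then $\Evol$.

In the chart at the identity, $\delta u=(\omega\circ u)\,u'$ with the smooth map
\[
\omega\colon U\to\cL(\cg),\qquad\omega(x):=\rho(x,\cdot)^{-1}
\]
to the bounded operators. This is a continuous bilinear expression in
$\omega\circ u\in C(I,\cL(\cg))$ and $u'\in L^p(I,\cg)$, and hence smooth in~$u$.
As $\omega(0)=\id_\cg$, its differential at~$0$ is
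\[
AC_{L^p}(I,\cg)_*\to L^p(I,\cg),\qquad u\mapsto u',
\]
which is an isomorphism by definition. So $\delta$ is a local diffeomorphism at the
identity. By (\ref{cocycle}), it intertwines left translation by~$\eta$ with the
affine automorphism $\beta\mapsto\delta\eta+\Ad(\eta)\beta$ of $L^p(I,\cg)$.
Hence $\delta$ is a local diffeomorphism at every~$\eta$.

Taking $p=1$, we see that all curves in some ball around~$0$ in $L^1(I,\cg)$ have
an evolution. Given $\gamma\in L^p(I,\cg)$ and $t_0\in I$, this ball contains
${\bf 1}_J\gamma$ for a sufficiently small neighbourhood~$J$ of~$t_0$.
Thus $\delta\eta=\gamma$ is solvable on~$J$, and $\delta$ is bijective by
Lemma~\ref{glue}.

If $G$ and the chart are analytic, then so is~$\omega$. Inserting $u$ into its
power series shows that $u\mapsto\omega\circ u$ is analytic near~$0$.
The argument above then applies with ``analytic'' in place of ``smooth.''
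\end{proof}

\section{Semiregular Fr\'{e}chet-Lie groups are regular}\label{secfre}
Theorem~C is the combination of the next two propositions.

\begin{prop}\label{auto}
If $G$ is an $L^1$-semiregular Fr\'{e}chet-Lie group, then
$\Evol\colon L^1(I,\cg)\to C(I,G)$ is continuous at~$0$.
\end{prop}
\begin{proof}
Let $q_1\leq q_2\leq\cdots$ be seminorms defining the topology of~$\cg$.
If the assertion fails, there are an identity neighbourhood $W\sub G$,
curves~$\gamma_n$ and times $s_n\in I$ such that
\[
\|\gamma_n\|_{1,q_n}\leq2^{-n}\quad\mbox{and}\quad\Evol(\gamma_n)(s_n)\notin W
\qquad\mbox{for all $n\geq1$.}
\]
Compress $\gamma_n$ to the interval $]2^{-n},2^{1-n}]$, by setting $\gamma(0):=0$ and
\[
\gamma\big(2^{-n}(1+s)\big):=2^n\gamma_n(s)\qquad\mbox{for $n\geq1$ and $0<s\leq1$.}
\]
Then $\|\gamma\|_{1,q_k}=\sum_n\|\gamma_n\|_{1,q_k}<\infty$ for each~$k$,
so $\gamma$ has an evolution~$\eta$. By uniqueness,
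\[
\Evol(\gamma_n)(s_n)=\eta\big(2^{-n}(1+s_n)\big)\,\eta(2^{-n})^{-1}.
\]
Since $\eta$ is continuous at~$0$, the right-hand side tends to~$e$,
a contradiction.
\end{proof}

The second proposition is essentially \cite[Theorem~E]{ANA}.
As there, the proof uses the familiar formula for the derivative of $\Evol$.

\begin{prop}\label{boot}
Let $G$ be an $L^1$-semiregular Lie group modelled on an admissible space.
If $\Evol\colon L^1(I,\cg)\to C(I,G)$ is continuous at~$0$, then $G$ is
$L^p$-regular for every $p\in[1,\infty]$.
\end{prop}
\begin{proof}
By (\ref{cocycle}), we have
\begin{equation}\label{shift}
\Evol(\gamma+\beta)=\eta\cdot\Evol\big(\Ad(\eta)^{-1}\beta\big)
\qquad\mbox{with $\eta:=\Evol(\gamma)$.}
\end{equation}
So $\Evol$ is continuous everywhere, and restricts to a continuous map
$\Psi\colon\Omega\to C(I,U)$ on an open $0$-neighbourhood $\Omega\sub L^1(I,\cg)$.
By (\ref{inteq}) and Lemma~\ref{super},
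\[
\frac{\Psi(s\beta)}{s}=\int_0^\bullet\rho(\Psi(s\beta),\beta)\;\to\;
\int_0^\bullet\beta\qquad\mbox{in $C(I,\cg)$, as $s\to0$.}
\]
Together with (\ref{shift}) and the chain rule, this shows that $\Psi$ has the
directional derivatives
\[
d\Psi(\gamma;\beta)
=\lambda\Big(\Psi(\gamma),\int_0^\bullet\Ad(\Psi(\gamma))^{-1}\beta\Big).
\]
By Lemma~\ref{super}, the right-hand side is a smooth function of
$(\Psi(\gamma),\beta)$. Hence, if $\Psi$ is~$C^k$, then $d\Psi$ is~$C^k$ and
$\Psi$ is~$C^{k+1}$. Thus $\Psi$ is smooth.

Again by Lemma~\ref{super}, the curve
$\Psi(\gamma)'=\rho(\Psi(\gamma),\gamma)\in L^p(I,\cg)$ depends smoothly on
$\gamma\in\Omega\cap L^p(I,\cg)$. This says that
$\Evol\colon L^p(I,\cg)\to AC_{L^p}(I,G)$ is smooth near~$0$.
By (\ref{shift}), it is smooth near each~$\gamma$.
\end{proof}

\section{{\boldmath$L^p$}-regularity of diffeomorphism groups}\label{secdif}
\begin{numba}\label{chart}
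We recall the charts which define the Lie group structures
(see \cite{Mic} or \cite[11.1]{MeR}). Let $\exp$ be the Riemannian exponential map.
The map $T_xM\ni v\mapsto(x,\exp v)$ is a diffeomorphism from an open
neighbourhood~$W$ of the zero section onto an open neighbourhood~$W'$ of the
diagonal in $M\times M$. Write $(x,y)\mapsto\log_xy$ for its inverse.
There is an open $0$-neighbourhood $U\sub\cX_c(M)$, consisting of $W$-valued
fields, on which $X\mapsto\exp\circ X$ is the inverse of a chart for $\Diff_c(M)$.
Its restriction to $U\cap\cX_K(M)$ plays the same role for $\Diff_K(M)$.
We use these charts in~\ref{setting}.
\end{numba}

\begin{numba}\label{pointwise}
An \emph{integral curve} of $\gamma\in L^1(J,\cX_c(M))$ is an absolutely continuous
curve~$y$ in~$M$ with $y'(t)=\gamma(t)(y(t))$ almost everywhere.
For $X\in U$, $Y\in\cX_c(M)$, $x\in M$ and $z:=\exp X(x)$, we have
\[
\rho(X,Y)(x)=\frac{d}{ds}\Big|_{s=0}\log_x\big(\exp(sY(z))\big)=(d\log_x)(Y(z)).
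\]
Let $u\colon J\to U$ be continuous. The integral in~(\ref{inteq}) exists by
Lemma~\ref{super}, so (\ref{inteq}) can be tested at the points $x\in M$.
At~$x$, it is the equation of an integral curve, written in the chart $\log_x$.
Hence, in either group:\\[2mm]
\emph{$u$ is absolutely continuous with $\delta u=\gamma$ if and only if
$t\mapsto\exp(u(t)(x))$ is an integral curve of~$\gamma$ for each $x\in M$.}
\end{numba}
The only fact about flows that we need is the following classical one, in which
$\gamma$ is fixed. We prove it by Robbin's method~\cite{Rob}.

\begin{la}\label{ode}
Let $\gamma\in L^1(I,\cX_c(M))$ and $(t_0,x_0)\in I\times M$.
For $(t,x)$ near $(t_0,x_0)$, there are integral curves $t\mapsto y_x(t)$
of~$\gamma$ with $y_x(t_0)=x$, such that $y_x(t)$ and all of its derivatives with
respect to~$x$ exist and are continuous in $(t,x)$.
Two integral curves on an interval which agree at one time are equal.
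\end{la}
\begin{proof}
The assertions are local (the last one by connectedness of the interval).
Using a chart and a cut-off function equal to~$1$ near~$x_0$, we may assume that
$M=\R^n$. Let $J\ni t_0$ be any interval so short that
$\int_J\|D(\gamma(s))\|_\infty\,ds<1$. Then
\[
N\colon C(J,\R^n)\to C(J,\R^n),\qquad N(y)(t):=\int_{t_0}^t\gamma(s)(y(s))\,ds
\]
is a contraction. It is smooth by Lemma~\ref{super}, applied to the smooth
evaluation map $(x,X)\mapsto X(x)$. Hence $\id-N$ is bijective by the contraction
principle, and a diffeomorphism by the inverse function theorem.
So $y_x:=(\id-N)^{-1}(x)$ is the unique integral curve on~$J$ with $y_x(t_0)=x$,
and $x\mapsto y_x\in C(J,\R^n)$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem B for {\boldmath$\Diff_K(M)$}]
By Theorem~C and Lemma~\ref{glue}, it suffices to solve $\delta u=\gamma$
near~$t_0$, for given $\gamma\in L^1(I,\cX_K(M))$ and $t_0\in I$.
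Cover~$K$ by finitely many neighbourhoods as in Lemma~\ref{ode}, and put
$y_x(t):=x$ for $x\notin K$. By uniqueness, this defines integral curves~$y_x$ for
all $x\in M$, on a common neighbourhood~$J$ of~$t_0$. As $K$ is compact, we can
shrink~$J$ so that $(x,y_x(t))\in W'$ for all $t\in J$ and $x\in M$. Set
\[
u(t)(x):=\log_xy_x(t).
\]
All $x$-derivatives of this map are continuous in $(t,x)$, so
$u\colon J\to\cX_K(M)$ is continuous. Since $u(t_0)=0$, we can shrink~$J$ again so
that $u(J)\sub U$. Then $\delta u=\gamma$ on~$J$, by~\ref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem B for {\boldmath$\Diff_c(M)$}]
By Lemma~\ref{supp} and the preceding case, $\Diff_c(M)$ is $L^1$-semiregular.
Let $q$ be a continuous seminorm on $\cX_c(M)$ with $\{q<1\}\sub U$.
By Proposition~\ref{boot}, it suffices to find a continuous seminorm~$r$ such that
$\Evol(\gamma)$ takes its values in $\{q<1\}$ whenever $\|\gamma\|_{1,r}<1$.

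Choose a smooth partition of unity $(h_i)$ with compact supports~$K_i$.
Choose it together with smooth functions~$\chi_i$ such that $\chi_i=1$ on an open
set $O_i\supseteq K_i$, and such that the supports~$L_i$ of the~$\chi_i$ are compact
and form a locally finite family.
The map $(X,Y)\mapsto h_i\,\rho(X,Y)$ is continuous and linear in~$Y$.
Hence there are a $0$-neighbourhood $U_i\sub U\cap\cX_{L_i}(M)$ and a continuous
seminorm~$r_i$ on $\cX_{L_i}(M)$ such that
\begin{equation}\label{small}
q\big(h_i\,\rho(X,Y)\big)\leq r_i(Y)\quad\mbox{and}\quad
(\exp\circ X)(K_i)\sub O_i
\end{equation}
for all $X\in U_i$ and $Y\in\cX_{L_i}(M)$. The evolution map of $\Diff_{L_i}(M)$ is
continuous. After increasing~$r_i$, we may therefore assume that
$\Evol(\beta)(I)\sub U_i$ for all $\beta\in L^1(I,\cX_{L_i}(M))$ with
$\|\beta\|_{1,r_i}<1$. Put
\[
r(Y):=\sum_ir_i(\chi_iY).
\]
This sum is finite on each $\cX_K(M)$, so $r$ is a continuous seminorm on $\cX_c(M)$.

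Let $\|\gamma\|_{1,r}<1$. Then $u_i:=\Evol(\chi_i\gamma)$ takes its values in~$U_i$,
and $u_i=0$ for all but finitely many~$i$, by Lemma~\ref{supp}.
By (\ref{inteq}) and (\ref{small}), the continuous curve $u:=\sum_ih_iu_i$ satisfies
\[
q(u(t))\leq\sum_i\int_0^tq\big(h_i\,\rho(u_i,\chi_i\gamma)\big)
\leq\sum_i\|\chi_i\gamma\|_{1,r_i}=\|\gamma\|_{1,r}<1.
\]
It remains to see that $u=\Evol(\gamma)$. If $x\in K_i$, then
$t\mapsto\exp(u_i(t)(x))$ is an integral curve of $\chi_i\gamma$ which stays
in~$O_i$, by \ref{pointwise} and~(\ref{small}). It is therefore the unique integral
curve~$y_x$ of~$\gamma$ with $y_x(0)=x$. Thus $u_i(t)(x)=\log_xy_x(t)$ whenever
$h_i(x)\neq0$. As $\sum_ih_i=1$, we get $u(t)(x)=\log_xy_x(t)$ for all $x\in M$.
Now $u(0)=0$, and $\delta u=\gamma$ by~\ref{pointwise}.
\end{proof}

\end{document}
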